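\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[The conjecture of Kato and Kuzumaki]{Euler characteristics and the
conjecture of Kato and Kuzumaki at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. We construct a field of characteristic $p$, of
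dimension one in the sense of Kato and Kuzumaki, and over it a
hypersurface of degree $d$ in $\P^d$ all of whose closed points have
degree divisible by $p$. We deduce that the $p$-primary part of their
conjecture fails in characteristic $p$, in every dimension $n\ge 1$ and for
each of the properties $C_i^{n-i}$ with $i\ge 1$. The earlier
counterexamples concern primes which are invertible in the field.
\end{abstract}
\maketitle

\section{Introduction}
To a projective scheme $X$ over a field $F$ and an integer $q\ge 0$, one
attaches the subgroup
\begin{equation}\label{norm}
N_q(X/F)=\sum_{x\in X\ \mathrm{closed}}
\mathrm{N}_{F(x)/F}\,K_q(F(x))\ \subset\ K_q(F)
\end{equation}
of the Milnor $K$-group. For $q=0$ it is generated by the index $\ind(X)$,
the greatest common divisor of the degrees of the closed points. Following
Kato and Kuzumaki \cite{KK}, one says that $F$ is $C_i^q$ if
\begin{equation}\label{Ciq}
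N_q(X/F')=K_q(F')
\end{equation}
whenever $F'/F$ is finite and $X\subset\P^m_{F'}$ is a hypersurface of degree
$d$ with $d^i\le m$. Thus $C_1^0$ asks for a zero-cycle of degree one on every
Fano hypersurface, singular or not.

The dimension of $F$ is the supremum of numbers $\dim_\ell(F)$, one for each
prime $\ell$. If $\ell$ is invertible in $F$, then $\dim_\ell(F)$ is the
cohomological $\ell$-dimension. If $F$ has characteristic $p$, then
$\dim_p(F)$ is the least $n$ such that
\begin{equation}\label{dim}
[F:F^p]\le p^n\quad\text{and}\quad H^{n+1}_p(F')=0
\ \text{ for all finite } F'/F.
\end{equation}
Here $H_p^{n+1}$ is the cokernel of
$C^{-1}-1:\Omega^n\to\Omega^n/d\Omega^{n-1}$, where $C^{-1}$ is the inverse
Cartier operator. In particular, $H^2_p$ is the $p$-torsion of the Brauer
group. The conjecture of \cite{KK} is the equivalence
\begin{equation}\label{conj}
\dim(F)\le i+q\quad\Longleftrightarrow\quad F\text{ is }C_i^q.
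\end{equation}

Cases of \eqref{conj} are known for many fields of arithmetic or geometric
origin; see \cite{W}, \cite{I}, \cite{GK}. For arbitrary fields it is false.
Merkurjev \cite{M1} gave a field of dimension $2$ which is not $C_2^0$, and
Colliot-Th\'el\`ene and Madore \cite{CTM} gave one of dimension $1$ which is
not $C_1^0$ (see also \cite{CT}). These fields have characteristic $0$. They
are infinite towers of function fields of smooth varieties, along which
cohomology is killed while the index of a given variety is preserved.

The aim of this note is to decide the part of \eqref{conj} which these
examples do not reach, the $p$-primary part in characteristic $p$. The
difficulty is the first condition in \eqref{dim}. In a tower of the above kind
$[F:F^p]$ is infinite, and so is the dimension. One cannot repair this by
passing to the perfect closure, since over a perfect field the index of a
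Fano hypersurface is always prime to $p$ (Proposition \ref{perfect}). So a
counterexample of dimension one must have $[F:F^p]$ exactly equal to $p$.
Such fields exist.

\begin{thm}\label{thm:one}
Let $p$ be a prime. Put $d=p$ if $p$ is odd, and $d=4$ if $p=2$. There is a
field $F$ of characteristic $p$ with the following properties.
\begin{enumerate}
\item The degree of every finite extension of $F$ is a power of $p$.
\item $[F:F^p]=p$, and $\Br(F')=0$ for every finite extension $F'/F$.
\item There is a hypersurface of degree $d$ in $\P^d_F$, smooth if $p$ is
odd, whose index is divisible by $p$.
\end{enumerate}
In particular $F$ has dimension one and is not $C_1^0$.
\end{thm}

The proof uses a tower with two kinds of steps. To kill the Brauer group we
adjoin function fields of Severi--Brauer varieties, as in \cite{CTM}. To lower
the degree of imperfection we adjoin function fields of the hypersurfaces
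\begin{equation}\label{quasi}
Y_{t,a}:\quad x_0^p+tx_1^p+\ldots+t^{p-1}x_{p-1}^p=a\,x_p^p,
\end{equation}
familiar from the theory of quasilinear forms \cite{Ho}. Both kinds of
varieties have dimension $p-1$ and $\chi(\sO)=1$. Suppose that $p$ is odd, and
that one of them, say $Y$, lowers the index of a smooth hypersurface $X$ of
degree $p$ in $\P^p$. A degree formula then embeds the function field of $Y$
in an extension of degree prime to $p$ of the function field of $X$. In the
first case this is excluded by the Picard group of $X$. In the second case it
is excluded because $Y_{t,a}$ is not geometrically reduced.

The formula we need is the version for the Euler characteristic of Rost's
degree formula \cite{M2}. It is due to Zainoulline \cite{Z} and, for singular
varieties in any characteristic, to Haution \cite{Ha}. We include a proof in
section \ref{sec:euler}.

Passing to Laurent series, we obtain counterexamples in all dimensions.

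\begin{thm}\label{thm:all}
Let $p$ be a prime and $n\ge1$. There is a field $E$ of characteristic $p$ and
dimension $n$, all of whose finite extensions have $p$-power degree, which is
not $C_i^q$ for any pair with $i\ge1$ and $i+q=n$. More precisely, for each
such pair there is a hypersurface $X\subset\P^m_E$ of degree $d$, with
$d^i\le m$, such that
\[
N_q(X/E)+pK_q(E)\neq K_q(E).
\]
\end{thm}

Both theorems concern the implication from left to right in \eqref{conj}. Like
those of \cite{M1} and \cite{CTM}, our fields come from an infinite
construction, and we obtain no information on the conjecture for finitely
generated fields or for local fields with finite residue field.

\section{The proof of Theorem \ref{thm:one}}

We begin by choosing the variety whose index is to be preserved. For $p$ odd,
let $\A$ be the affine space over $\overline{\F}_p$ of forms of degree $p$ on
$\P=\P^p$. For $p=2$, let $\A$ be the affine space of pairs of quadratic forms
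on $\P=\P^4$. Let $\sX\subset\A\times\P$ be the universal zero locus, $k_0$ the
function field of $\A$, and $X$ the generic fibre of $\sX\to\A$. Then $X$ is
smooth and geometrically integral, and $\chi(\sO_X)=1$. It is a cubic surface
for $p=3$ and a del Pezzo surface of degree $4$ for $p=2$.

Write $H$ for the hyperplane class. Since $H^1(X,\sO_X)=0$, the Picard groups
of $X$ over a separable closure and over an algebraic closure of $k_0$ agree.
We denote this finitely generated group by $\Pic(\overline X)$. Let $k_1/k_0$ be
the finite Galois extension whose group $G$ is the image of the absolute Galois
group of $k_0$ in $\mathrm{Aut}\,\Pic(\overline X)$.

\begin{lem}\label{generic}
The index of $X$ is divisible by $p$. The invariants in $\Pic(\overline X)$ of
any Sylow $p$-subgroup of $G$ are $\Z\cdot H$.
\end{lem}

\begin{proof}
The projection $\sX\to\P$ is a vector bundle, so the Chow ring of $\sX$ is
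generated by $H$. It surjects onto the Chow ring of $X$. Hence the degree of
every zero-cycle on $X$ is a multiple of $\deg X$, which is $p$ or $4$.

If $p\ge5$, then $\dim X\ge 3$, and $\Pic(\overline X)=\Z\cdot H$ by the
Grothendieck--Lefschetz theorem \cite[Exp.~XII]{SGA2}.

Let $p=3$ (resp.\ $p=2$), and put $r=6$ (resp.\ $r=5$). We use the standard
facts on del Pezzo surfaces in \cite[Ch.~IV]{Ma}. The class $H=-K_X$ is
primitive, and its orthogonal complement is the root lattice $E_6$ (resp.\
$D_5$). Let $W$ be the Weyl group. Over the open set of $\A$ where the fibres
are smooth, the markings of the Picard lattice form an \'etale $W$-torsor.
Every marking comes from a presentation of the surface as the blow-up of
$\P^2$ in $r$ ordered points in general position. So the torsor is the image of
an irreducible variety, namely the one parametrizing $r$ such points, a basis
of the cubics through them, and defining equations of the resulting embedded
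surface. The torsor is therefore connected, and $G=W$.

The lattice $E_6$ contains $A_2^{\oplus3}$, and the product of three rotations
of order $3$, one in each summand, fixes no nonzero vector. The group of even
sign changes, a $2$-subgroup of $W(D_5)$, fixes no nonzero vector of $D_5$.
Since the Sylow $p$-subgroups are conjugate, the lemma follows.
\end{proof}

Call a field $k\supset k_0$ \emph{admissible} if $p$ divides $\ind(X_k)$ and
the image in $G$ of the absolute Galois group of $k$ has index prime to $p$.
The field $k_0$ is admissible. Admissibility passes to finite extensions of
degree prime to $p$. It also passes to unions of chains: a point over an
extension of degree prime to $p$ is defined at some stage of the chain, and the
image in the finite group $G$ stabilizes.

\begin{lem}\label{kernel}
Let $k$ be admissible. Then the class in $\Pic(\overline X)$ of any divisor on
$X_k$ is a multiple of $H$, and $\Br(k)\to\Br(k(X))$ is injective.
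\end{lem}

\begin{proof}
By Lemma \ref{generic}, the Galois invariants of $\Pic(\overline X)$ over $k$
are $\Z\cdot H$. This is the first assertion. It also shows that the first
arrow in the exact sequence
\[
\Pic(X_k)\to\Pic(\overline X)^{\Gal(k_s/k)}\to\Br(k)\to\Br(k(X))
\]
is onto, which gives the second.
\end{proof}

Recall that $t,a\in k$ are $p$-independent if the $p^2$ monomials $t^ia^j$,
$0\le i,j<p$, are linearly independent over $k^p$. This property persists in
every separable extension of $k$, algebraic or not. We consider projective
$k$-schemes $Y$ of the following two types.
\begin{enumerate}
\item[(A)] $Y$ is the Severi--Brauer variety of a central division algebra $D$
of degree $p$ over $k$.
\item[(B)] $Y=Y_{t,a}\subset\P^p_k$ is the hypersurface \eqref{quasi}, where
$t,a\in k$ are $p$-independent.
\end{enumerate}

\begin{lem}\label{test}
In both cases $Y$ is integral and geometrically irreducible of dimension $p-1$,
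one has $\chi(\sO_Y)=1$, and $p$ divides $\ind(Y)$. In case {\rm (A)} the field
$k(Y)$ splits $D$. In case {\rm (B)} the elements $t,a$ are $p$-dependent in
$k(Y)$.
\end{lem}

\begin{proof}
Case (A) is classical \cite[Ch.~5]{GSz}. In case (B) the equation has the form
$x_0^p=g(x_1,\ldots,x_p)$, where $g$ is not a $p$-th power because
$t\notin k^p$. So $Y$ is integral. Over $\overline k$ it becomes a hyperplane
with multiplicity $p$. Like any hypersurface of degree $p$ in $\P^p$, it has
$\chi(\sO_Y)=1$. Finally, a point of $Y$ over a field $L\supset k$ is a
nontrivial $L^p$-linear relation among $1,t,\ldots,t^{p-1},a$. So $t,a$ are
$p$-dependent in $k(Y)$, and $Y$ has no point over a separable extension of
$k$. In particular it has none over an extension of degree prime to $p$.
\end{proof}

The main step is the following.

\begin{prop}\label{step}
If $k$ is admissible and $Y$ is of type {\rm (A)} or {\rm (B)} over $k$, then
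$k(Y)$ is admissible.
\end{prop}

\begin{proof}
Since $Y$ is geometrically irreducible, $k$ is separably closed in $k(Y)$, and
the image of the Galois group in $G$ does not change. Suppose that $X_{k(Y)}$
has a closed point of degree prime to $p$, and let $Z\subset Y\times_kX_k$ be
its closure, with the reduced structure. Then $Z$ is integral of dimension
$p-1$, and $\deg(Z/Y)$ is prime to $p$. By Lemma \ref{test} and Proposition
\ref{degree},
\begin{equation}\label{unit}
\chi(\sO_Z)\equiv\deg(Z/Y)\cdot\chi(\sO_Y)\not\equiv0\pmod p.
\end{equation}

Let $T\subset X_k$ be the reduced image of $Z$. Its index is divisible by $p$,
as $k$ is admissible. Proposition \ref{degree}, applied now to $Z\to T$, gives
\begin{equation}\label{image}
\chi(\sO_Z)\equiv\deg(Z/T)\cdot\chi(\sO_T)\pmod p,
\end{equation}
where $\deg(Z/T)=0$ if $\dim T<p-1$. Comparing with \eqref{unit}, we find that
$\dim T=p-1$, and that both $\deg(Z/T)$ and $\chi(\sO_T)$ are prime to $p$.

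Assume first that $p$ is odd. Then $\dim X=p-1$, so $T=X_k$ and we have
\begin{equation}\label{fields}
k(Y)\subset k(Z)\supset k(X),\qquad p\nmid[k(Z):k(X)].
\end{equation}
In case (A), the algebra $D$ splits over $k(Z)$. Its class in $\Br(k(X))$ is
thus killed both by $p$ and by $[k(Z):k(X)]$, so it is zero. This contradicts
Lemma \ref{kernel}. In case (B), the extension $k(X)/k$ is separable because
$X$ is smooth, and $k(Z)/k(X)$ is separable by \eqref{fields}. So $t,a$ stay
$p$-independent in $k(Z)$, and hence in $k(Y)$. This contradicts Lemma
\ref{test}.

Assume now that $p=2$. Then $T$ is a curve on the surface $X_k$. By Lemma
\ref{kernel} its class is $mH$ for some integer $m$. Since $K_X=-H$ and
$H^2=4$, the adjunction formula gives
\[
\chi(\sO_T)=-\tfrac12\,T\cdot(T+K_X)=-2m(m-1).
\]
This number is even, which is again a contradiction.
\end{proof}

\begin{lem}\label{tower}
There is an admissible field $F$ such that
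\begin{enumerate}
\item every polynomial over $F$ of degree prime to $p$ has a root in $F$;
\item every central simple algebra of degree $p$ over $F$ is split;
\item any two elements of $F$ are $p$-dependent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be admissible. Well-order the set consisting of the polynomials over
$k$ of degree prime to $p$, the isomorphism classes of central simple
$k$-algebras of degree $p$, and the pairs of elements of $k$. We treat these in
turn, taking unions at limit ordinals. Let $k'$ be the field obtained so far.
For a polynomial, we adjoin a root of an irreducible factor over $k'$ of degree
prime to $p$. For an algebra which is not yet split over $k'$, or a pair which
is still $p$-independent in $k'$, we pass to the function field of the
corresponding $k'$-scheme of type (A) or (B). Otherwise we do nothing.

By Proposition \ref{step}, the result is an admissible field $k^+$. The union
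$F$ of the chain $k_0\subset k_0^+\subset k_0^{++}\subset\ldots$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $F$ as in Lemma \ref{tower}. By property (1) of that lemma and Sylow's
theorem, $\Gamma=\Gal(F_s/F)$ is a pro-$p$ group. This gives assertion (1). By
property (3), $[F:F^p]\le p$. Equality holds by Proposition \ref{perfect},
since $\chi(\sO_X)=1$ and $p$ divides $\ind(X_F)$.

Let $F'/F$ be finite. The group $\Br(F')$ is $p$-primary, so it is enough to
show that it has no $p$-torsion. For $F'=F$ this follows from property (2),
because in characteristic $p$ the $p$-torsion of the Brauer group is generated
by cyclic algebras of degree $p$ \cite[Ch.~9]{GSz}.

Suppose next that $F'/F$ is separable, corresponding to an open subgroup
$\Gamma'\subset\Gamma$. Define $\nu$ by the exact sequence
\[
1\to F_s^\times\xrightarrow{\ p\ }F_s^\times\to\nu\to1.
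\]
Hilbert's Theorem 90 and Shapiro's lemma give
\[
\Br(F')[p]=H^1(\Gamma',\nu)
=H^1\big(\Gamma,\Hom(\F_p[\Gamma/\Gamma'],\nu)\big).
\]
Since $\Gamma$ is a pro-$p$ group, $\F_p[\Gamma/\Gamma']$ is a successive
extension of copies of the trivial module $\F_p$. The coefficient module on the
right is therefore a successive extension of copies of $\nu$. We have seen that
$H^1(\Gamma,\nu)=\Br(F)[p]=0$, so $\Br(F')[p]=0$.

In general, let $F''$ be the separable closure of $F$ in $F'$. Then
$[F'':F''^{\,p}]=p$, so $F'=(F'')^{1/p^j}$ for some $j$. This field is
isomorphic to $F''$, and assertion (2) is proved.

For $p$ odd, $X_F$ is the hypersurface required in (3). For $p=2$, write $X_F$
as $q_1=q_2=0$. Since $X_F$ is smooth and has no rational point, $F$ is not
separably closed. So it has a separable quadratic extension, with norm form
$N$. The quartic $N(q_1,q_2)=0$ in $\P^4_F$ has no rational point, and by (1)
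its index is even.
\end{proof}

\begin{rem}
For $p\ge5$ the generic nature of $X$ served only to compute its index. The
same proof applies to any field $k_0$ of characteristic $p$ and any smooth
hypersurface of degree $p$ and index $p$ in $\P^p_{k_0}$.
\end{rem}

\section{The proof of Theorem \ref{thm:all}}

Each Laurent variable will be used to raise either $i$ or $q$ by one. The two
lemmas which do this are standard.

\begin{lem}\label{raisei}
Let $g$ be a form in $N$ variables over a field $k$, of degree $d$ a power of
$p$. Assume that $p$ divides the index of $\{g=0\}$. Then the same holds over
$k((t))$ for the form
\[
\sum_{j=0}^{d-1}t^j\,g(x^{(j)})
\]
in $d$ disjoint sets $x^{(j)}$ of $N$ variables.
\end{lem}

\begin{proof}
Let $L/k((t))$ be finite of degree prime to $p$, with normalized valuation $v$.
Its ramification index $e$ and its residue degree are prime to $p$. So $g$ has
no nontrivial zero over the residue field of $L$. For $0\ne x\in L^N$ it
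follows that $v(g(x))=d\cdot\min_l v(x_l)$, and hence
\[
v(t^jg(x))\equiv je\pmod d.
\]
Since $e$ is prime to $d$, the nonzero terms of the sum have distinct
valuations. Thus the form has no nontrivial zero over $L$.
\end{proof}

For a projective $k$-scheme $X$, put
\[
Q_q(X/k)=K_q(k)/\big(N_q(X/k)+pK_q(k)\big).
\]

\begin{lem}\label{raiseq}
If $Q_q(X/k)\ne0$, then $Q_{q+1}(X_{k((t))}/k((t)))\ne0$.
\end{lem}

\begin{proof}
The residue map $\partial:K_{q+1}(k((t)))\to K_q(k)$ is onto. Let $L/k((t))$ be
a finite extension with $X(L)\ne\emptyset$, and let $\kappa$ be its residue
field. Then $X(\kappa)\neq\emptyset$ because $X$ is proper. Moreover
$\partial\circ\mathrm N_{L/k((t))}=\mathrm N_{\kappa/k}\circ\partial_L$
\cite[\S7.4]{GSz}. So $\partial$ induces a surjection from
$Q_{q+1}(X_{k((t))}/k((t)))$ onto $Q_q(X/k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $F$ and $d$ be as in Theorem \ref{thm:one}, and put
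\[
F_j=F((t_1))\ldots((t_{j-1})),\qquad 1\le j\le n.
\]
Let $E$ be the fixed field, in a separable closure of $F_n$, of a Sylow
pro-$p$ subgroup of the Galois group. The finite extensions of $E$ have
$p$-power degree, so $\dim_\ell(E)=0$ for $\ell\ne p$.

By a theorem of Kato \cite{K}, a complete discretely valued field with residue
field $k$ has $p$-dimension $\dim_p(k)+1$. Hence $\dim_p(F_n)=n$. The functor
$H_p^{n+1}$ commutes with filtered unions of fields, and
$[E:E^p]=[F_n:F_n^p]=p^n$. Therefore $\dim(E)=\dim_p(E)=n$.

Fix $i\ge1$ and $q\ge0$ with $i+q=n$. Start from the hypersurface of Theorem
\ref{thm:one} and apply Lemma \ref{raisei} $i-1$ times. We obtain a
hypersurface $X\subset\P^m$ of degree $d$ over $F_i$, with
\[
m=(d+1)d^{i-1}-1\ge d^i,\qquad Q_0(X/F_i)\ne0.
\]
Applying Lemma \ref{raiseq} $q$ times gives $Q_q(X_{F_n}/F_n)\ne0$.

Let $\sigma\in K_q(F_n)$ have nonzero class in this group. If $\sigma$ vanished
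in $Q_q(X_E/E)$, it would already vanish over a finite subextension $L$ of
$E/F_n$. Taking the norm, $[L:F_n]\cdot\sigma$ would vanish in
$Q_q(X_{F_n}/F_n)$. This is impossible, as $[L:F_n]$ is prime to $p$. Thus
$Q_q(X_E/E)\neq0$.
\end{proof}

\section{Euler characteristics}\label{sec:euler}

We prove the two facts about $\chi$ which were used above. No novelty is
claimed for them. The first is a case of \cite{Ha}, and the second is proved by
the method of \cite{Fu}.

For a projective scheme $T$ over a field $k$, let $G_0(T)$ be the Grothendieck
group of coherent sheaves, and let $\chi:G_0(T)\to\Z$ be the Euler
characteristic over $k$. Write $G_0(T)_{\le j}$ for the subgroup generated by
the classes $[\sO_V]$, with $V\subset T$ integral of dimension $\le j$. It
contains the class of every sheaf whose support has dimension $\le j$, and
\begin{equation}\label{points}
\chi\big(G_0(T)_{\le0}\big)=\ind(T)\cdot\Z.
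\end{equation}

\begin{lem}\label{small}
If $p$ divides $\ind(T)$, then $p$ divides $\chi(\xi)$ for every
$\xi\in G_0(T)_{\le p-2}$.
\end{lem}

\begin{proof}
For $p=2$ this is \eqref{points}. Let $p$ be odd, and let $b\ge2$ be a
primitive root modulo $p$. Choose an embedding $T\subset\P^N_k$, and identify
$G_0(T)$ with the $K$-group of $\P^N_k$ with supports in $T$.

The Adams operation $\psi^b$ acts on this group, compatibly with enlarging the
support. For $V$ integral of dimension $j$ one has
$\psi^b[\sO_V]\equiv b^{N-j}[\sO_V]$ modulo $G_0(T)_{\le j-1}$ \cite{GS}. By the
Adams--Riemann--Roch theorem for $\P^N_k$ \cite[Ch.~V]{FL}, the Bott class
$\theta$ of the cotangent bundle, which is a unit of rank $b^N$ in
$K_0(\P^N_k)[1/b]$, satisfies $\chi(\theta^{-1}\psi^bx)=\chi(x)$ for all $x$.
So the operator $\Psi=\theta^{-1}\psi^b$ on $G_0(T)[1/b]$ preserves $\chi$ and
the filtration, and acts by $b^{-j}$ on the $j$-th graded piece. It follows
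that
\[
\prod_{j=1}^{p-2}(\Psi-b^{-j})\,\xi\ \in\ G_0(T)_{\le0}[1/b].
\]
Applying $\chi$ and \eqref{points}, we see that
$\prod_{j=1}^{p-2}(1-b^{-j})\cdot\chi(\xi)$ lies in $p\Z[1/b]$. By the choice
of $b$, each factor $1-b^{-j}$ is a $p$-adic unit.
\end{proof}

\begin{prop}\label{degree}
Let $f:Z\to T$ be a surjective morphism of integral projective $k$-schemes,
with $\dim Z=p-1$. Put $\deg(Z/T)=[k(Z):k(T)]$ if $\dim T=p-1$, and
$\deg(Z/T)=0$ otherwise. If $p$ divides $\ind(T)$, then
\[
\chi(\sO_Z)\equiv\deg(Z/T)\cdot\chi(\sO_T)\pmod p.
\]
\end{prop}

\begin{proof}
Consider the class
\[
\xi=\sum_j(-1)^j[R^jf_*\sO_Z]-\deg(Z/T)\cdot[\sO_T].
\]
It lies in $G_0(T)_{\le p-2}$. This is clear if $\dim T<p-1$. If $\dim T=p-1$,
it follows from the localization sequence, since $\xi$ vanishes at the generic
point of $T$. Now apply Lemma \ref{small}.
\end{proof}

Neither scheme was assumed to be smooth or geometrically reduced. This is what
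allows us to use the formula for $Y_{t,a}$. Over a perfect field, Frobenius can
take the place of the Adams operation, and the bound on the dimension
disappears.

\begin{prop}\label{perfect}
Let $T$ be a projective scheme over a perfect field $k$ of characteristic $p$.
If $\chi(\sO_T)$ is prime to $p$, then so is $\ind(T)$. This applies in
particular to a hypersurface of degree $d\le m$ in $\P^m_k$.
\end{prop}

\begin{proof}
The absolute Frobenius $\Phi:T\to T$ is finite and induces an automorphism of
$k$. So $\Phi_*$ acts on $G_0(T)$, preserving $\chi$ and the filtration. For
$V$ integral of dimension $j$ one has $[k(V):k(V)^p]=p^j$, so $\Phi_*$ acts by
$p^j$ on the $j$-th graded piece. Hence
\[
\prod_{j=1}^{\dim T}(\Phi_*-p^j)\,[\sO_T]\ \in\ G_0(T)_{\le0}.
\]
By \eqref{points}, $\ind(T)$ divides
$\prod_{j=1}^{\dim T}(1-p^j)\cdot\chi(\sO_T)$. A hypersurface of degree
$d\le m$ in $\P^m_k$ has $\chi(\sO)=1$.
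\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, Fields of cohomological dimension one
versus $C_1$-fields, in \emph{Algebra and Number Theory}, Hindustan Book
Agency, 2005, 1--6.

\bibitem{CTM} J.-L. Colliot-Th\'el\`ene, D. Madore, Surfaces de del Pezzo sans
point rationnel sur un corps de dimension cohomologique un, J. Inst. Math.
Jussieu \textbf{3} (2004), 1--16.

\bibitem{Fu} W. Fulton, A fixed point formula for varieties over finite
fields, Math. Scand. \textbf{42} (1978), 189--196.

\bibitem{FL} W. Fulton, S. Lang, \emph{Riemann--Roch Algebra}, Grundlehren
\textbf{277}, Springer, 1985.

\bibitem{GK} F. Gambardella, K. Kartas, Transfer principles and the
Kato--Kuzumaki conjecture, arXiv:2603.01815.

\bibitem{GSz} P. Gille, T. Szamuely, \emph{Central Simple Algebras and Galois
Cohomology}, Cambridge University Press, 2006.

\bibitem{GS} H. Gillet, C. Soul\'e, Intersection theory using Adams
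operations, Invent. Math. \textbf{90} (1987), 243--277.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux} (SGA 2),
North-Holland, 1968.

\bibitem{Ha} O. Haution, Degree formula for the Euler characteristic, Proc.
Amer. Math. Soc. \textbf{141} (2013), 1863--1869.

\bibitem{Ho} D. Hoffmann, Diagonal forms of degree $p$ in characteristic $p$,
in \emph{Algebraic and Arithmetic Theory of Quadratic Forms}, Contemp. Math.
\textbf{344} (2004), 135--183.

\bibitem{I} D. Izquierdo, On a conjecture of Kato and Kuzumaki, Algebra Number
Theory \textbf{12} (2018), 429--454.

\bibitem{K} K. Kato, Galois cohomology of complete discrete valuation fields,
in \emph{Algebraic $K$-theory, Part II}, Lecture Notes in Math. \textbf{967},
Springer, 1982, 215--238.

\bibitem{KK} K. Kato, T. Kuzumaki, The dimension of fields and algebraic
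$K$-theory, J. Number Theory \textbf{24} (1986), 229--244.

\bibitem{Ma} Yu. Manin, \emph{Cubic Forms}, second edition, North-Holland,
1986.

\bibitem{M1} A. Merkurjev, Simple algebras and quadratic forms, Izv. Akad. Nauk
SSSR Ser. Mat. \textbf{55} (1991), 218--224.

\bibitem{M2} A. Merkurjev, Steenrod operations and degree formulas, J. reine
angew. Math. \textbf{565} (2003), 13--26.

\bibitem{W} O. Wittenberg, Sur une conjecture de Kato et Kuzumaki concernant
les hypersurfaces de Fano, Duke Math. J. \textbf{164} (2015), 2185--2211.

\bibitem{Z} K. Zainoulline, Degree formula for connective $K$-theory, Invent.
Math. \textbf{179} (2010), 507--522.

\end{thebibliography}

\end{document}
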